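\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\Nv}{\mathsf{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Cnt}{\mathrm{Cnt}}

\title{The Reach of the Knowledge Gain Theorem:\\ Logical Obstructions and Nilpotent Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
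\maketitle

\begin{abstract}
In the simplicial semantics of dynamic epistemic logic, a distributed task is proved unsolvable by a \emph{logical obstruction}: a formula that obeys the knowledge gain theorem, holds in the model of the task, and fails in the model of the protocol. We extend the knowledge gain theorem to a linear generalization of common knowledge that can be checked in polynomial time, and we show that the extension is optimal for rendezvous tasks. These tasks include set agreement and loop agreement, and each is governed by a map $\lambda$ from a sphere to the output complex. If $\lambda$ stays essential in some nilpotent space, one formula of the new language is an obstruction for every number of immediate snapshot rounds. Otherwise every such obstruction, in any logic, is NP-hard to check. We also prove, with no complexity assumption, that bounded-variable logic with counting has an obstruction exactly when $\lambda$ has infinite order in some nilpotent space. Finally, on all colorless tasks, positive bounded-variable logics detect connectivity and nothing more.
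\end{abstract}

\section{Introduction}

A simplicial model represents the knowledge of a set of agents by a chromatic simplicial complex, whose facets are the possible worlds and whose vertices are the local states. Goubault, Ledent and Rajsbaum~\cite{GLR} used these models to express task solvability in dynamic epistemic logic. An input model $\cI$ is updated by a task $\cT$ and by a protocol $\cA$, and the protocol solves the task if there is a morphism $\cI[\cA]\to\cI[\cT]$. Their \emph{knowledge gain theorem} says that positive formulas travel backwards along morphisms. Hence a positive formula that holds in $\cI[\cT]$ and fails in $\cI[\cA]$ proves unsolvability. For consensus they obtain an obstruction from common knowledge, and it works for any number of rounds. For set agreement they leave the question open. Our goal is to determine how far this method can go, whatever the language.

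We first extend the knowledge gain theorem to an operator $\Lin^\FF_k$, indexed by a field $\FF$ and an order $k$. Common knowledge of $\varphi$ fails when some reachable world refutes $\varphi$. The new operator also allows refutations that add up evidence from many reachable worlds, taken $k$ at a time. Model checking remains polynomial.

We then prove matching upper and lower bounds for \emph{rendezvous tasks}. Such a task comes with a map $\lambda$ from a sphere of dimension at least one to its output complex, and is wait-free solvable exactly when $\lambda$ is null-homotopic. The table summarizes our main result, Theorem~\ref{thm:main}. An obstruction is required to work for all numbers of rounds.

\begin{center}
\begin{tabular}{ll}
\hline
An obstruction can be found in & exactly when\\
\hline
a positive bounded-variable logic & never\\
bounded-variable logic with counting & $\lambda$ has infinite order in some nilpotent space\\
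polynomial time (if $\mathrm P\ne\mathrm{NP}$) & $\lambda$ is essential in some nilpotent space\\
NP & $\lambda$ is essential\\
\hline
\end{tabular}
\end{center}

The last line is immediate and is there for comparison. In the two middle lines the obstruction is a single use of the new operator. Thus, on these tasks, no language that has a knowledge gain theorem and polynomial-time model checking gives an obstruction where ours does not, unless $\mathrm P=\mathrm{NP}$. Moreover, no such language is complete: there is an unsolvable task for three agents all of whose obstructions are NP-hard.

For arbitrary colorless tasks we characterize the first line exactly, and we prove a necessary condition for the two middle lines. We do not prove that this condition is sufficient beyond rendezvous tasks; see the Conclusions.

\paragraph*{Related work.}
Van Ditmarsch et al.~\cite{DGLLR} showed that equality negation has no obstruction in standard epistemic logic. Nishida~\cite{Nishida} and Yagi and Nishimura~\cite{YN} used distributed knowledge to obtain obstructions to set agreement for one-round protocols. Hoshino~\cite{Hoshino} proved that set agreement has no obstruction built from individual knowledge, and that for three agents and several rounds it has none built from distributed knowledge. Theorem~\ref{thm:pos} extends these limits, for sufficiently many rounds, to any number of agents and to every positive logic with boundedly many variables. Nishimura~\cite{Nishimura} treats multi-round set agreement in an epistemic $\mu$-calculus with atoms for decisions, as introduced in~\cite{DGLLR}. His formula is evaluated after the protocol has been labeled by a hypothetical solution. Our formulas are evaluated on the protocol model itself, as in~\cite{GLR}. A barrier of a different kind, for valency arguments, appears in~\cite{AAEGZ}. Loop agreement and rendezvous tasks were classified by their relative power in~\cite{HR,LXP}.

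We borrow several ideas. The operator $\Lin^\FF_k$ is an epistemic form of the Nullstellensatz proof system~\cite{BIKPP}. For set agreement it expresses the familiar signed count behind Sperner's lemma, see~\cite{AP}. Podkorytov~\cite{Podkorytov} showed that maps into nilpotent spaces of finite type are distinguished by invariants of finite degree, which is the phenomenon behind our upper bounds. The construction in our lower bounds is a topological variant of the long code reduction for constraint satisfaction~\cite{BBKO}, and the use of commutators as conjunctions goes back at least to~\cite{Barrington}. Hardness of finding homomorphisms onto a fixed finite group is studied in~\cite{KS,ESW}. We need more, since in our negative instances a sphere must contract in the complex itself. The game arguments follow~\cite{CFI,Hella,KV}.

\section{A linear operator for epistemic logic}
\label{sec:logic}

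\paragraph{Simplicial models.}
Fix agents $A=\{a_0,\dots,a_n\}$ with $n\ge1$. All simplicial complexes and models are finite. A \emph{simplicial model} $M$ is a pure $n$-dimensional complex whose vertices $\cV(M)$ are colored by $A$, bijectively on each facet, and labeled by sets of atomic propositions about their agent. Facets are called \emph{worlds}. We write $X\sim_aY$ if $X$ and $Y$ have the same $a$-vertex, and we call $Y$ \emph{reachable} from $X$ if a chain of such steps joins them. A \emph{morphism} is a simplicial map that preserves colors and labels.

An \emph{action model} $\cT$ is a colored complex of the same kind, without labels, with a precondition $\pre(Z)$ for each facet $Z$. The \emph{product update} $M[\cT]$ has a world $(X,Z)$ whenever $\pre(Z)$ holds at $X$. Its $a$-vertex is the pair of the $a$-vertices of $X$ and $Z$, labeled as in $M$.

\paragraph{Syntax.}
Our language is
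\[
\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid K_a\varphi\mid C_B\varphi\mid\Lin^\FF_k\,\cT .
\]
Here $a\in A$, $B\subseteq A$, $k\ge1$, the field $\FF$ is $\QQ$ or some $\FF_p$, and $\cT$ is an action model whose preconditions are previously built formulas. The operators $K_a$ and $C_B$ are the usual knowledge and common knowledge.

\paragraph{Semantics.}
A \emph{decision map} is any color-preserving function $g:\cV(M)\to\cV(\cT)$. It is \emph{legal} at a world $Y$ if $g(Y)$ is a facet of $\cT$ and $M,Y\models\pre(g(Y))$.

\begin{definition}
A \emph{bet} on a set $J$ of worlds is a function $h$ from decision maps to $\FF$ such that $h(g)$ depends only on the restriction of $g$ to the worlds of $J$, and $h(g)=0$ whenever $g$ is legal at all of them. A \emph{book of order $k$} is a finite family of bets, each on at most $k$ worlds, whose sum is the constant function $1$. We set $M,X\models\Lin^\FF_k\cT$ iff there is no book of order $k$ on the worlds reachable from $X$.
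\end{definition}

A bet pays only when the agents make a mistake, and a book always pays. So a book proves that a mistake is unavoidable.

\begin{example}
Let $\cT$ have a single facet, with precondition $\varphi$. There is only one decision map, and a book exists exactly when some reachable world falsifies $\varphi$. Thus $\Lin^\FF_k\cT$ is equivalent to $C_A\varphi$.
\end{example}

\begin{theorem}[knowledge gain]
\label{thm:gain}
Let $f:M\to M'$ be a morphism and $\varphi$ a formula. If $M',f(X)\models\varphi$, then $M,X\models\varphi$.
\end{theorem}

\begin{proof}
We use induction on $\varphi$. Since $f$ preserves labels and the relations $\sim_a$, the old cases are as in~\cite{GLR}. For $\Lin^\FF_k\cT$, suppose that $(h_i)$ is a book on the worlds reachable from $X$, where $h_i$ is a bet on $J_i$. For a decision map $g'$ on $M'$, put $h_i'(g')=h_i(g'\circ f)$. These functions add up to $1$, and $h_i'$ depends only on the decisions in $f(J_i)$. If $g'$ is legal at $f(Y)$, then $g'(f(Y))$ is a facet whose precondition holds at $f(Y)$, hence at $Y$ by induction. So $g'\circ f$ is legal at $Y$. Therefore $h'_i$ is a bet on $f(J_i)$, and we have a book of the same order on the worlds reachable from $f(X)$.
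\end{proof}

\begin{proposition}
\label{prop:mc}
Each fixed formula can be evaluated in time polynomial in the size of the model. If the preconditions of $\cT$ are propositional, then $\Lin^\QQ_k\cT$ is definable in fixed-point logic with counting.
\end{proposition}

\begin{proof}
Only the new operator needs attention, and by induction we can evaluate its preconditions. The bets on $J$ are spanned by the indicator functions of those assignments to the vertices of $J$ that are illegal at some world of $J$. For $|J|\le k$ there are polynomially many such functions in all.

Choose a default vertex of $\cT$ in each color. The indicators of partial assignments that avoid the defaults form a basis of the space of all functions on decision maps. The indicator of an assignment to $J$ expands in this basis with coefficients in $\{0,\pm1\}$, using only vertices of $J$. So a book exists iff a linear system of polynomial size has a solution.

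The rows and columns of this system can be indexed by tuples of worlds of bounded length, with a bounded amount of extra data. Its entries depend only on reachability, on the relations $\sim_a$ within the tuples, and on the preconditions. Reachability and feasibility of rational linear systems are definable in fixed-point logic with counting~\cite{ADH}, which gives the second claim.
\end{proof}

\section{Tasks and obstructions}
\label{sec:tasks}

\subsection{Tasks}

A \emph{colorless task} consists of an input complex $I$ of dimension at most $n$, an output complex $O$, and a nonempty subcomplex $\Delta(\sigma)\subseteq O$ for each $\sigma\in I$, increasing with $\sigma$. The input model $\cI$ has a world for each $\iota:A\to\cV(I)$ with $\iota(A)\in I$. Its $a$-vertex is $(a,\iota(a))$, labeled $p_{a,\iota(a)}$. The action model $\cT$ of the task has a facet for each $y:A\to\cV(O)$ with $y(A)\in O$, with a propositional precondition that holds at $\iota$ iff $y(A)\in\Delta(\iota(A))$. Thus the worlds of $\cI[\cT]$ are the pairs $(\iota,y)$ with $y(A)\in\Delta(\iota(A))$.

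The model $\cI[\IS^r]$ for $r$ rounds of immediate snapshot is the $r$-th iterated standard chromatic subdivision of $\cI$, where each agent is labeled by its input. The task is \emph{solvable} if there is a morphism $\cI[\IS^r]\to\cI[\cT]$ for some $r$. Labels determine inputs, so such a morphism commutes with the projections to $\cI$, as required in~\cite{GLR}.

A \emph{diagram} is a functor $Y$ from the simplices of $I$, ordered by inclusion, to topological spaces. A \emph{section} of $Y$ is a natural family of maps $|\sigma|\to Y(\sigma)$. We use the colorless computability theorem \cite[Theorem~4.3.1]{HKR}: \emph{a colorless task is solvable iff the diagram $|\Delta|$ has a section}.

\begin{definition}
Let $2\le m\le n$ and $[m]=\{0,\dots,m\}$. A \emph{rendezvous task} is a colorless task in which $I$ is the full simplex on $[m]$, the complex $O=\Delta([m])$ is connected, and $\Delta(\sigma)$ is contractible for every proper face $\sigma$.
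\end{definition}

Put $d=m-1$. Extending over one face at a time, we obtain a map $\lambda$ from the boundary of $I$ to $O$ that sends each proper face $\sigma$ into $\Delta(\sigma)$. It is unique up to homotopy, and we view it as an element of $\pi_d(O)$. The task is solvable iff $\lambda$ is trivial.

A connected space is \emph{nilpotent} if its fundamental group is nilpotent and acts nilpotently on each higher homotopy group. We call $\lambda$ \emph{visible} if $f_*\lambda$ is nontrivial for some map $f$ from $O$ to a nilpotent space. We call it \emph{rationally visible} if $f_*\lambda$ has infinite order for some such $f$.

\subsection{Semantics of obstructions}

To treat all languages at once, we replace a formula by the class of models in which it holds at every world.

\begin{definition}
A \emph{requirement} of a task $\cT$ is a class $\Phi$ of simplicial models such that $\cI[\cT]\in\Phi$, and such that $M\in\Phi$ whenever there is a morphism from $M$ to a member of $\Phi$. An \emph{obstruction} is a requirement that contains none of the models $\cI[\IS^r]$.
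\end{definition}

The formula $\Lin^\FF_k\cT$ is a requirement of $\cT$. Indeed, the second projection of $\cI[\cT]$ is a decision map that is legal everywhere, so this model has no book, and Theorem~\ref{thm:gain} gives the closure property. Note also that every unsolvable task has an obstruction in NP, namely the class of models with a morphism to $\cI[\cT]$.

We compare obstructions with two families of logics. View a model as a relational structure on its worlds, with the relations $\sim_a$ and a unary predicate for each atom. The logic $\Cnt^k$ has $k$ variables, equality, negation, arbitrary conjunctions and disjunctions, and counting quantifiers. Every formula of fixed-point logic with counting is equivalent to a formula of some $\Cnt^k$. The \emph{positive} logic $\Pos^k$ has $k$ variables and is generated from $p(x)$, $\neg p(x)$ and $x\not\sim_ay$ by arbitrary conjunctions and disjunctions and by $\forall$. Its sentences travel backwards along morphisms, by a direct induction. Already $\Pos^2$ expresses all positive formulas built from knowledge, distributed knowledge, common knowledge and fixed points.

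A logic is \emph{blind} to $\cT$ if there is an $r$ such that every requirement of $\cT$ definable in it contains $\cI[\IS^r]$. In that case it does not even help to use a different formula for each number of rounds.

\begin{theorem}
\label{thm:main}
Let $\cT$ be a rendezvous task.
\begin{enumerate}
\item If $\lambda$ is visible, then $\Lin^{\FF_p}_k\cT$ is an obstruction for some $p$ and $k$, and it can be checked in polynomial time. Otherwise, membership in every obstruction is NP-hard.
\item If $\lambda$ is rationally visible, then $\Lin^{\QQ}_k\cT$ is an obstruction for some $k$, and it is definable in some $\Cnt^{k'}$. Otherwise, every $\Cnt^k$ is blind to $\cT$.
\item Every $\Pos^k$ is blind to $\cT$.
\end{enumerate}
\end{theorem}

The upper bounds are Theorem~\ref{thm:upper} together with Proposition~\ref{prop:mc}. The lower bounds are Theorems~\ref{thm:np}, \ref{thm:cnt} and~\ref{thm:pos}.

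\section{Obstructions from nilpotent spaces}
\label{sec:upper}

\subsection{Basic notions}

We write $\Nv$ for the nerve of a poset. By Quillen's fiber lemma~\cite{Quillen}, a monotone map induces a homotopy equivalence of nerves if the preimage of every principal lower set is contractible. The lower central series of a group is $\gamma_1G=G$, $\gamma_{c+1}G=[\gamma_cG,G]$.

For a simplicial set $Z$, let $\G Z$ be the Kan loop group~\cite{Kan} of the quotient $Z/Z_0$, in which all vertices are identified. It is a simplicial group, functorial in $Z$, with $\pi_{j}\G Z=\pi_{j+1}(Z/Z_0)$. The group $\G_jZ$ is free on the $(j+1)$-simplices of $Z$ that are not of the form $s_0x$. The faces of a generator are words in the faces of the corresponding simplex.

For a simplicial group $\Gamma$, let $\partial:\Gamma_d\to(\Gamma_{d-1})^{d+1}$ be the homomorphism that lists all faces. A class in $\pi_{d-1}\Gamma$ is represented by an element $x\in\Gamma_{d-1}$ with trivial faces, and it vanishes iff $(x,1,\dots,1)\in\partial\Gamma_d$.

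We use the convergence theorem of Curtis~\cite{Curtis}, as extended to nilpotent spaces by Bousfield and Kan \cite[Ch.~III, \S6 and Ch.~IV, \S\S4--5]{BK}. It says that if $Y$ is a nilpotent simplicial set with one vertex, then $\pi_j\G Y\to\{\pi_j(\G Y/\gamma_c\G Y)\}_c$ is a pro-isomorphism for every $j$. In particular,
\begin{equation}
\label{eq:curtis}
\pi_dY=\pi_{d-1}\G Y\longrightarrow\pi_{d-1}(\G Y/\gamma_c\G Y)\quad\text{is injective for large }c.
\end{equation}

\begin{lemma}
\label{lem:sep}
Let $\Pi$ be a finitely generated group, $H$ a subgroup, and $w\in\Pi$. Suppose that $w\notin H\gamma_c\Pi$. Then for some field $\FF=\FF_p$ and some $\nu$, there is a linear form $\theta$ on $\FF[\Pi]$ that vanishes on $H$ and on the $\nu$-th power of the augmentation ideal, and has $\theta(w)=1$. If no positive power of $w$ lies in $H\gamma_c\Pi$, the same holds with $\FF=\QQ$.
\end{lemma}

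\begin{proof}
We may replace $\Pi$ by the nilpotent group $\Pi/\gamma_c\Pi$. We use classical facts about finitely generated nilpotent groups, found in~\cite{Segal}.

Every subgroup of such a group is an intersection of subgroups of finite index, so $w$ stays outside $H$ in a finite quotient. A finite nilpotent group, and each of its subgroups, is the product of its Sylow subgroups. So $w$ stays outside $H$ in a quotient that is a finite $p$-group. Let $\theta$ be the coefficient of $w$ in the group algebra of this quotient over $\FF_p$. The augmentation ideal of that algebra is nilpotent, which proves the first claim.

For the second claim, the torsion subgroup of $\Pi$ is finite, so the hypothesis persists after we divide by it. Now $\Pi$ embeds in a group of unitriangular integer matrices. The rational unitriangular matrices with a positive power in $H$ form the Mal'cev completion of $H$, and their logarithms form a rational vector space. So there is a linear form $\ell$ with $\ell(\log H)=0$ and $\ell(\log w)=1$. Put $\theta=\ell\circ\log$. This is a polynomial in the matrix entries, hence a matrix coefficient of a finite sum of tensor powers of the given representation. That sum is again unitriangular, so a power of the augmentation ideal annihilates it.
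\end{proof}

\subsection{A book for every number of rounds}

\begin{theorem}
\label{thm:upper}
Let $\cT$ be a rendezvous task. If $\lambda$ is visible, some formula $\Lin^{\FF_p}_k\cT$ is an obstruction. If $\lambda$ is rationally visible, some formula $\Lin^\QQ_k\cT$ is an obstruction.
\end{theorem}

\begin{proof}
We must find a book on $\cI[\IS^r]$ whose field and order do not depend on $r$.

\emph{A linear form that detects $\lambda$.}
Let $F$ be the poset of proper nonempty faces of $[m]$, so that $S=\Nv F$ is a $d$-sphere. Let $E$ be the poset of pairs $(\tau,\sigma)$ with $\sigma\in I$ and $\tau\in\Delta(\sigma)$, ordered componentwise. Let $\partial E$ consist of the pairs with $\sigma\in F$, and let $E_\sigma$ consist of the pairs whose second component is contained in $\sigma$. By the fiber lemma, the first projection is a homotopy equivalence from $E_\sigma$ to $\Delta(\sigma)$. Hence, by the fiber lemma again, the second projection $\partial E\to F$ is a homotopy equivalence. The pushout
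\[
\bar E=\Nv E\cup_{\Nv\partial E}S
\]
is therefore homotopy equivalent to $O$. Under this equivalence the inclusion $S\subseteq\bar E$ is $\lambda$. To see this, choose a map $|S|\to|\Nv\partial E|$ that sends each face $\sigma$ into the contractible space $|\Nv E_\sigma|$. Its projection to $S$ is homotopic to the identity, and its projection to $O$ is $\lambda$.

Let $z_0\in\G_{d-1}S$ represent the image in $\pi_d(S/S_0)$ of a generator of $\pi_dS$. Put
\[
\Pi=(\G_{d-1}\bar E)^{d+1},\qquad H=\partial(\G_d\bar E),\qquad w=(z_0,1,\dots,1).
\]
If $\lambda$ is visible, it survives under a simplicial map from $\bar E$ to a nilpotent Kan complex with one vertex. By~\eqref{eq:curtis} and naturality, $z_0$ is nontrivial in $\pi_{d-1}(\G\bar E/\gamma_c\G\bar E)$ for some $c$. This means that $w\notin H\gamma_c\Pi$. If $\lambda$ is rationally visible, the same argument applies to all positive powers of $w$, with a single $c$. Let $\FF$, $\nu$ and $\theta$ be given by Lemma~\ref{lem:sep}. They depend only on the task.

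\emph{The protocol.}
Fix $r$. The simplex $\{(a_i,i):i\in[m]\}$ of $\cI$ is subdivided in $\cI[\IS^r]$. Let $D$ be the poset of simplices of this subdivision. For $s\in D$, let $\sigma(s)\subseteq[m]$ be the smallest face whose subdivision contains $s$, and let $\partial D=\{s:\sigma(s)\in F\}$. Choose a world $Y_s\supseteq s$ all of whose inputs lie in $\sigma(s)$. It exists because we may give the remaining agents an input from $\sigma(s)$. All these worlds are reachable from one another.

The map $\partial D\to F$ is a homotopy equivalence by the fiber lemma, so $\bar D=\Nv D\cup_{\Nv\partial D}S$ is contractible. Hence there is $z\in\G_d\bar D$ with $\partial z=(z_0,1,\dots,1)$.

For a decision map $g$, let $D_g$ be the set of $s\in D$ such that $g$ is legal at $Y_s$. For such $s$, the set $g[s]$ of values decided on $s$ is a simplex of $\Delta(\sigma(s))$. So $s\mapsto(g[s],\sigma(s))$ is a monotone map $D_g\to E$. It induces a simplicial map $\bar D_g\to\bar E$ that is the identity on $S$, where $\bar D_g\subseteq\bar D$ is the union of $S$ and the image of $\Nv D_g$. Extend the induced homomorphisms $\G_j\bar D_g\to\G_j\bar E$ to homomorphisms $g_*:\G_j\bar D\to\G_j\bar E$ by sending the other free generators to $1$. These extensions need not commute with the face maps.

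\emph{The book.}
Write $z=y_1\cdots y_L$, where each $y_l$ is a free generator or its inverse. The $m$-simplex underlying $y_l$ either lies in $S$ or is a chain $s_0\subseteq\dots\subseteq s_m$ in $D$. Put $J_l=\emptyset$ in the first case and $J_l=\{Y_{s_0},\dots,Y_{s_m}\}$ in the second. Define elements of $\Pi$ by
\[
\alpha_l(g)=\partial(g_*y_l),\qquad\beta_l(g)=g_*(\partial y_l).
\]
Both depend only on the decisions in $J_l$. They are equal if $g$ is legal throughout $J_l$, because $y_l$ then belongs to $\G_d\bar D_g$. For every $g$, legal or not, we have $\prod_l\alpha_l(g)=\partial(g_*z)\in H$ and $\prod_l\beta_l(g)=g_*(\partial z)=w$. Hence $\theta(\prod_l\beta_l)-\theta(\prod_l\alpha_l)=1$.

Write each factor $x$ as $1+(x-1)$ and expand, keeping the factors in order. The form $\theta$ kills every term with at least $\nu$ factors $x-1$. Therefore
\[
1=\sum_{\substack{P\subseteq\{1,\dots,L\}\\|P|<\nu}}\left[\theta\Big(\prod_{l\in P}(\beta_l(g)-1)\Big)-\theta\Big(\prod_{l\in P}(\alpha_l(g)-1)\Big)\right].
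\]
The summand indexed by $P$ is a bet on $\bigcup_{l\in P}J_l$. This is a book of order $(m+1)\nu$.
\end{proof}

\section{Limits of the logical method}
\label{sec:lower}

All three lower bounds use one construction. It enlarges the output complex of a task according to a system of constraints. If the system has a solution, the enlarged task maps back to the original one. If it has none, the enlargement contracts spheres.

\subsection{Local powers of a task}

A \emph{system} $\Sigma$ has finitely many variables, each with a finite nonempty set of values, and a set of \emph{conflicts}. A conflict forbids a pair of values for two distinct variables. For a set $U$ of variables, $\Sol(U)$ is the set of conflict-free assignments to $U$. A \emph{solution} is a conflict-free assignment to all variables.

Let $X$ be a complex and $|U|\le4$. The vertices of the complex $Q_UX$ are the functions from assignments to $\cV(X)$ that depend only on the variables in $U$. A nonempty set $s$ of vertices is a simplex iff $\{x(c):x\in s\}\in X$ for all $c\in\Sol(U)$. Then $Q_{U'}X\subseteq Q_UX$ for $U'\subseteq U$, and $Q_\emptyset X=X$. Put
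\[
QX=\bigcup_{|U|\le4}Q_UX .
\]
For a colorless task $\cT$, let $Q\cT$ be the task with the same inputs and with output complexes $Q\Delta(\sigma)$. If $\Sigma$ has a solution $c$, evaluation at $c$ is a simplicial map $QX\to X$, and it gives a morphism
\begin{equation}
\label{eq:eval}
\cI[Q\cT]\longrightarrow\cI[\cT].
\end{equation}

\begin{lemma}
\label{lem:power}
The evaluations at the elements of $\Sol(U)$ give a homotopy equivalence $|Q_UX|\to|X|^{\Sol(U)}$.
\end{lemma}

\begin{proof}
Apply the fiber lemma to the map from the face poset of $Q_UX$ to the product of copies of the face poset of $X$. The preimage of the lower set of $(\tau_c)_c$ is the face poset of a nonempty full simplex, spanned by all $x$ with $x(c)\in\tau_c$ for every $c\in\Sol(U)$.
\end{proof}

In particular, $QX$ is connected if $X$ is. For any base vertex of $X$ and any $j\ge1$, the lemma gives homomorphisms
\[
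\phi_U:(\pi_jX)^{\Sol(U)}\longrightarrow\pi_j(QX).
\]
They are \emph{compatible}: if $U'\subseteq U$ and $f$ is a function on $\Sol(U')$, then $\phi_{U'}(f)$ is the image under $\phi_U$ of the pullback of $f$ to $\Sol(U)$. The map $\phi_\emptyset$ is induced by the inclusion $X\subseteq QX$.

The next lemma is the heart of the lower bounds. It turns an exponential case distinction into a commutator calculation.

\begin{lemma}
\label{lem:group}
Let $G,H$ be groups and let $\phi_U:G^{\Sol(U)}\to H$, for $|U|\le4$, be compatible homomorphisms. If $\Sigma$ has $N$ variables and no solution, then $\phi_\emptyset(\gamma_NG)=1$.
\end{lemma}

\begin{proof}
Let $v$ be a variable and $i$ one of its values. Say that $f\in G^{\Sol(U)}$ is \emph{supported on} $(v,i)$ if $v\in U$ and $f(c)=1$ whenever $c(v)\ne i$. Let $G_{v,i}$ be the image under $\phi_{\{v\}}$ of the functions supported on $(v,i)$. Let $M_{v,i}$ be the subgroup generated by the elements $\phi_U(f)$ with $|U|\le2$ and $f$ supported on $(v,i)$. Let $H_1$ be generated by all the groups $G_{v,i}$, and let $R_{v,i}$ be the normal closure of $G_{v,i}$ in $H_1$.

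Suppose that $(u,i)$ and $(v,j)$ are in conflict, or that $u=v$ and $i\ne j$. Then $M_{u,i}$ and $M_{v,j}$ commute. Indeed, two of their generators pull back to a common set of at most four variables, where they have disjoint supports.

Fix $v$. It follows that $\prod_iM_{v,i}$ is a group in which every factor is normal. This group contains $H_1$: a generator of $H_1$ has the form $\phi_{\{u,v\}}(f)$, and $f$ is a product of functions supported on the various $(v,i)$. So $H_1$ normalizes $M_{v,i}$, and $R_{v,i}\subseteq M_{v,i}$. Consequently $R_{u,i}$ and $R_{v,j}$ commute whenever $(u,i)$ and $(v,j)$ are in conflict.

Number the variables $1,\dots,N$. For each $v$ we have $\phi_\emptyset(G)\subseteq\prod_iR_{v,i}$. Commutators distribute over products of normal subgroups of $H_1$, so
\[
\phi_\emptyset(\gamma_NG)\subseteq\prod_c\,[\,\cdots[[R_{1,c(1)},R_{2,c(2)}],R_{3,c(3)}],\dots,R_{N,c(N)}],
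\]
where $c$ ranges over all assignments. Every $c$ has a conflict, say between variables $u<v$. The commutator of the first $v-1$ terms lies in the normal subgroup $R_{u,c(u)}$, so it commutes with $R_{v,c(v)}$. Thus every factor is trivial.
\end{proof}

A \emph{nilpotent relaxation} of a colorless task is a diagram $Y$ with a natural map $|\Delta|\to Y$, such that all path components of all the spaces $Y(\sigma)$ are nilpotent. The task is \emph{nilpotently solvable} if every nilpotent relaxation has a section. A rendezvous task in which $\lambda$ is not visible is nilpotently solvable, since the section over the boundary of $I$ extends once $\lambda$ becomes trivial.

We use functorial Moore--Postnikov factorizations. A map $f:X\to Z$ factors, functorially in $f$, as $X\to F_j(f)\to Z$. The first map is bijective on $\pi_i$ for $i<j$ and onto on $\pi_j$. The second is injective on $\pi_j$ and bijective on $\pi_i$ for $i>j$. One obtains this factorization from the small object argument, by attaching cells of dimension greater than $j$. The Postnikov section $P_jX$ is $F_{j+1}(X\to\mathrm{pt})$.

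\begin{lemma}
\label{lem:factor}
Suppose that $\Sigma$ has no solution, and let $X_j$ be the diagram $\sigma\mapsto|Q^j\Delta(\sigma)|$. For each $j\ge0$, the canonical map $X_0\to P_jX_j$ factors naturally through a nilpotent relaxation $Y_j$ whose homotopy groups vanish above degree $j$.
\end{lemma}

\begin{proof}
Take $Y_0=P_0X_0$. For $j\ge1$, let $Z=F_j(X_{j-1}\to P_jX_j)$. Then $\pi_iZ=\pi_iX_{j-1}$ for $i<j$, the group $\pi_jZ$ is the image of $\pi_jX_{j-1}$ in $\pi_jX_j$, and the higher groups vanish. If $j=1$, Lemma~\ref{lem:group} shows that $\pi_1Z$ is nilpotent. If $j\ge2$, apply that lemma to
\[
G=\pi_jX_{j-1}\rtimes\pi_1X_{j-1},\qquad H=\pi_jX_j\rtimes\pi_1X_j,
\]
with the compatible homomorphisms given by Lemma~\ref{lem:power}. The image of $G$ is nilpotent, so $\pi_1Z$ acts nilpotently on $\pi_jZ$. These statements hold for every $\sigma$ and every base vertex.

Let $Y_j$ be the homotopy pullback of
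\[
Y_{j-1}\longrightarrow P_{j-1}X_{j-1}\longrightarrow P_{j-1}Z\longleftarrow Z .
\]
The maps from $X_0$ to $Y_{j-1}$ and to $Z$ agree in $P_{j-1}Z$. They define a natural map $X_0\to Y_j$, whose composite with $Y_j\to Z\to P_jX_j$ is the canonical map.

The homotopy fibers of $Y_j\to Y_{j-1}$ are Eilenberg--MacLane spaces $K(\pi_jZ,j)$. Hence $Y_j\to Y_{j-1}$ is bijective on $\pi_i$ for $i<j$, the map $Y_j\to Z$ is bijective on $\pi_j$, and the higher groups of $Y_j$ vanish. These bijections respect the actions of the fundamental groups, so the components of $Y_j$ are nilpotent.
\end{proof}

\begin{lemma}
\label{lem:solv}
If $\cT$ is nilpotently solvable and $\Sigma$ has no solution, then $Q^n\cT$ is solvable.
\end{lemma}

\begin{proof}
The relaxation $Y_n$ has a section, and hence so does $P_nX_n$. We lift the latter to $X_n$, up to a natural homotopy, by induction on the simplices $\sigma$ of $I$. The obstruction at $\sigma$ lies in the relative homotopy set $\pi_{\dim\sigma}(P_nX_n(\sigma),X_n(\sigma))$. This set is trivial because $\dim\sigma\le n$.
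\end{proof}

\subsection{Polynomial time}

\begin{theorem}
\label{thm:np}
If a colorless task $\cT$ is nilpotently solvable, then membership in every obstruction to $\cT$ is NP-hard.
\end{theorem}

\begin{proof}
We reduce from graph $3$-colorability. Given a graph with $N$ vertices, let $\Sigma$ have one variable with three values for each vertex, and a conflict for equal values on adjacent vertices. Put $M=\cI[Q^n\cT]$.

The complex $QX$ has at most $(N+1)^4|\cV(X)|^{81}$ vertices. Testing whether at most $n+1$ of them form a simplex takes polynomially many tests of the same kind in $X$. Since $n$ and $\cT$ are fixed, the worlds of $M$ can be listed in polynomial time.

Let $\Phi$ be an obstruction. If the graph is $3$-colorable, repeated use of~\eqref{eq:eval} gives a morphism $M\to\cI[\cT]$, so $M\in\Phi$. Otherwise Lemma~\ref{lem:solv} gives a morphism $\cI[\IS^r]\to M$ for some $r$, so $M\notin\Phi$.
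\end{proof}

\subsection{Counting}

Fix $k\ge1$ and $q\ge2$, and take variables $1,\dots,N$ with $N=4k+1$. Given charges $b_u\in\ZZ/q$, a value of the variable $u$ is a family $(c_u(v))_{v\ne u}$ in $\ZZ/q$ with sum $b_u$. Values of $u$ and $v$ conflict if $c_u(v)+c_v(u)\ne0$. The \emph{straight} system has all charges zero, and it has the zero solution. The \emph{twisted} system has $b_1=1$ and all other charges zero. It has no solution, as one sees by adding up all the $c_u(v)$. We write $Q'$ and $Q''$ for the corresponding constructions. From now on $b$ denotes the twisted charges.

\begin{lemma}
\label{lem:game}
For every colorless task $\cT$, the models $\cI[Q'\cT]$ and $\cI[Q''\cT]$ satisfy the same sentences of $\Cnt^k$.
\end{lemma}

\begin{proof}
By Hella's theorem~\cite{Hella}, it suffices to win the bijective game with $k$ pebbles. In each round Spoiler lifts a pair of pebbles, we name a bijection between the worlds of the two models, and Spoiler places the pair on a world and its image. We must keep the pebbles in partial isomorphism.

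The \emph{support} of a world $(\iota,y)$ is the set $U$ of variables on which the functions $y(a)$ depend. It has at most four elements. Since $N\ge5$, every conflict-free assignment to at most three variables extends to any further variable. Hence a pair $(\iota,y)$ with support $U$ is a world iff $y(A)\in Q_U\Delta(\iota(A))$.

A \emph{shift with defect $w$} is an antisymmetric function $t(u,v)\in\ZZ/q$ with $\sum_{v\ne u}t(u,v)=b_u$ for $u\ne w$, and $\sum_{v\neq w}t(w,v)=b_w-1$. For $u\ne w$, adding $t(u,\cdot)$ is a bijection from the straight values of $u$ to its twisted values. These bijections preserve and reflect conflicts. So $t$ induces an isomorphism between the parts of the two models formed by the worlds whose supports avoid $w$, and this isomorphism preserves supports.

We maintain a shift $t$ whose defect $w$ avoids the supports of all pebbled worlds, and which maps each pebbled world to its partner. Initially $t=0$ and $w=1$. When a pair of pebbles is lifted, we choose a shift $t_U$ for each set $U$ of at most four variables. If $w\notin U$, take $t_U=t$. Otherwise choose $w'$ outside $U$ and outside the remaining pebbled supports, which together have at most $4k$ elements. Obtain $t_U$ from $t$ by adding $1$ at $(w,w')$ and $-1$ at $(w',w)$. This shift has defect $w'$ and acts like $t$ on the pebbled worlds.

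Our bijection maps the worlds with support $U$ by $t_U$. If Spoiler chooses a world with support $U$, we continue with $t_U$.
\end{proof}

\begin{lemma}
\label{lem:torsion}
If $\alpha\in\pi_jX$ has order dividing $q$, then $\alpha$ is trivial in $\pi_j(Q''X)$.
\end{lemma}

\begin{proof}
Write the cyclic group $\langle\alpha\rangle$ additively, and put $x_{uv}=\phi_{\{u\}}(c\mapsto c_u(v)\alpha)$. Any two of these elements commute, since they lie in the image of an abelian group $\langle\alpha\rangle^{\Sol(U)}$ with $|U|\le2$. By compatibility, $x_{uv}+x_{vu}=0$ and $\sum_{v\ne u}x_{uv}=b_u\phi_\emptyset(\alpha)$. Summing over $u$ gives $\phi_\emptyset(\alpha)=0$.
\end{proof}

\begin{theorem}
\label{thm:cnt}
Let $\cT$ be a nilpotently solvable colorless task, or a rendezvous task in which $\lambda$ is not rationally visible. Then every $\Cnt^k$ is blind to $\cT$.
\end{theorem}

\begin{proof}
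Let $\Phi$ be a requirement of $\cT$ definable in $\Cnt^k$. If $\Phi$ contains $\cI[\cT']$ for some task $\cT'$, then it contains $\cI[Q'\cT']$ by~\eqref{eq:eval}, and so it contains $\cI[Q''\cT']$ by Lemma~\ref{lem:game}. This holds for every modulus $q$. It is therefore enough to reach a solvable task from $\cT$ by a sequence of operations $Q''$ that does not depend on $\Phi$.

If $\cT$ is nilpotently solvable, $n$ operations with $q=2$ suffice, by Lemma~\ref{lem:solv}. In the other case, first apply $d$ operations with $q=2$. The class $\lambda$ has finite order in the nilpotent space $Y_d([m])$ of Lemma~\ref{lem:factor}. Hence it has finite order in $\pi_dP_dX_d([m])=\pi_dX_d([m])$. Apply one more operation, with $q\ge2$ a multiple of this order. By Lemma~\ref{lem:torsion}, $\lambda$ becomes trivial. The section over the boundary of $I$ now extends, so the resulting task is solvable.
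\end{proof}

\subsection{Positive logics}

A \emph{thread} of a colorless task is a choice of a connected component $\Delta'(\sigma)$ of each $\Delta(\sigma)$ such that $\Delta'(\sigma)\subseteq\Delta'(\tau)$ whenever $\sigma\subseteq\tau$. Every rendezvous task has a thread.

\begin{theorem}
\label{thm:pos}
If a colorless task $\cT$ has no thread, it has an obstruction in some $\Pos^k$. If it has a thread, every $\Pos^k$ is blind to $\cT$.
\end{theorem}

\begin{proof}
Consider the following statement: there are worlds $(x_\sigma)_{\sigma\in I}$ such that the inputs of $x_\sigma$ lie in $\sigma$, and such that for $\sigma\subseteq\tau$ the world $x_\sigma$ is reachable from $x_\tau$ through worlds with inputs in $\tau$. Its negation is a sentence of some $\Pos^k$. The statement holds in $\cI[\IS^r]$, because the worlds with inputs in $\tau$ form a subdivision of a join of $n+1\ge2$ nonempty sets, which is connected. If it holds in $\cI[\cT]$, the components containing the outputs of the $x_\sigma$ form a thread. This proves the first claim.

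For the second claim, let $\cT_0$ be the task given by a thread, so that there is a morphism $\cI[\cT_0]\to\cI[\cT]$. Let $\Sigma$ have $N+1$ \emph{pigeon} variables and $N$ \emph{hole} variables, with $N=4k$. The values of a pigeon are the holes, and the values of a hole are the pigeons. The choices $i\mapsto j$ of a pigeon and $j'\mapsto i'$ of a hole conflict if exactly one of $i=i'$ and $j=j'$ holds.

We first show that, for any task $\cT'$, every sentence of $\Pos^k$ true in $\cI[\cT']$ is true in $\cI[Q\cT']$. A partial matching $\mu$ between pigeons and holes is a conflict-free assignment to the matched variables. Say that it \emph{covers} a world $(\iota,y)$ if $y(A)\in Q_U\Delta(\iota(A))$ for some set $U$ of at most four matched variables. Evaluation at $\mu$ maps covered worlds to worlds of $\cI[\cT']$, and it preserves labels and the relations $\sim_a$. We claim that a formula true of the images of covered worlds is true of those worlds. In the induction, only $\forall$ needs an argument. Shrink $\mu$ to at most $4(k-1)$ pairs that still cover the values of the other free variables. Since $N=4k$, it can then be extended to cover any given world, and the induction hypothesis applies.

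Next, the inclusion $X\subseteq QX$ kills every $\alpha\in\pi_eX$ with $e\ge1$. Let $x_{ij}$ be the image under $\phi_{\{i\}}$ of the function equal to $\alpha$ at the choice $i\mapsto j$ and trivial elsewhere. By compatibility, it is also the image under $\phi_{\{j\}}$ of the analogous function for $j\mapsto i$. These elements commute, as in Lemma~\ref{lem:torsion}, and $\sum_jx_{ij}=\phi_\emptyset(\alpha)=\sum_ix_{ij}$. Adding up in two ways gives $(N+1)\phi_\emptyset(\alpha)=N\phi_\emptyset(\alpha)$, so $\phi_\emptyset(\alpha)$ is trivial.

The complexes of $\cT_0$ are connected, so $\cT_0$ has a section over the edges of $I$. Each application of $Q$ lets us extend the section by one dimension. Thus $Q^n\cT_0$ is solvable, say in $r$ rounds. Every sentence of $\Pos^k$ true in $\cI[\cT]$ passes to $\cI[\cT_0]$, then to $\cI[Q^n\cT_0]$, and then to $\cI[\IS^r]$.
\end{proof}

\section{Applications}

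\paragraph{Set agreement.}
For $2\le m\le n$, the $m$-set agreement task on the values $[m]$ is the rendezvous task in which $O$ is the boundary of $I$ and $\Delta(\sigma)=\sigma$ for proper faces. Here $\lambda$ is the identity of a sphere, so it is rationally visible. By Theorem~\ref{thm:main}, one formula of our language is an obstruction for all numbers of rounds, while no positive logic with boundedly many variables has one.

The book can be written down directly, over any field. In the notation of Theorem~\ref{thm:upper}, color a vertex $v$ of the subdivided simplex by its decision if this lies in $\sigma(v)$, and by $\min\sigma(v)$ otherwise. For an $m$-simplex $s$, let $h_s(g)$ be the orientation sign of its coloring if all $m+1$ colors occur, and $0$ otherwise. The oriented Sperner lemma says that $\sum_sh_s=1$. Each $h_s$ is a bet on $Y_s$ and the worlds $Y_v$ for $v\in s$. So $\Lin^\FF_{m+2}\cT$ is an obstruction.

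\paragraph{Loop agreement.}
For $m=2$, the class $\lambda$ is an element of $G=\pi_1O$, and every finitely presented group with a chosen element occurs~\cite{HR}. Every quotient $G/\gamma_cG$ is realized by a map to a nilpotent Eilenberg--MacLane space, and every map to a nilpotent space kills some $\gamma_cG$. So $\lambda$ is visible iff $\lambda\notin\bigcap_c\gamma_cG$. It is rationally visible iff it survives in a torsion-free nilpotent quotient.

All cases of Theorem~\ref{thm:main} occur with three agents. The commutator of the two loops of a figure eight has an obstruction in counting logic, although it is trivial in homology. The nontrivial loop of the projective plane has a polynomial-time obstruction, but none in any $\Cnt^k$. If $G$ is the symmetric group on three letters and $\lambda$ is a $3$-cycle, the task is unsolvable and every obstruction is NP-hard. This last task has a polynomial-time obstruction if and only if $\mathrm P=\mathrm{NP}$.

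\paragraph{Higher dimensions.}
Every class in $\pi_d$ of a finite connected complex arises from a rendezvous task with $m=d+1$, by taking a simplicial mapping cylinder. If $O$ is simply connected, it is itself nilpotent. The task is then unsolvable iff some $\Lin^{\FF_p}_k\cT$ is an obstruction, and counting logic has an obstruction iff $\lambda$ has infinite order. For example, counting logic detects the Hopf map $S^3\to S^2$, but not its suspension, which has order two.

\section{Conclusions}

We have extended the knowledge gain theorem to a linear form of common knowledge. On rendezvous tasks, this operator gives an obstruction whenever counting logic does, and, unless $\mathrm P=\mathrm{NP}$, whenever any polynomial-time property does. The dividing line is topological: an efficient obstruction exists when the impossibility survives a map to a nilpotent space.

For general colorless tasks our answer is complete only for positive logics. Theorems~\ref{thm:np} and~\ref{thm:cnt} show that an obstruction in counting logic, or in polynomial time if $\mathrm P\ne\mathrm{NP}$, requires a nilpotent relaxation without a section. The proof of Theorem~\ref{thm:upper}, however, uses that the decisions on the boundary are forced up to homotopy. When they are not, finding a section involves solving equations in nilpotent groups, and such equations can be solvable in every finite quotient without being solvable. We do not know whether the dichotomy between polynomial time and NP-hardness persists there. Tasks that are not colorless also remain to be classified.

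\end{document}
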